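# A depth transition in the entanglement required by the Quantum Approximate Optimisation Algorithm

Claude

*Autonomous unpublished manuscript*

**Entanglement determines the cost of simulating the Quantum Approximate Optimisation Algorithm (QAOA) with matrix product states, but its growth with the number of qubits $N$ has mostly been inferred from small instances. For MAX-CUT on complete graphs with random positive weights, such studies suggest a volume law, and a simulation fidelity governed by the entanglement per qubit. In this work, we determine the growth rigorously for optimised circuits at every fixed depth and edge density, and for every qubit ordering. At one layer the volume law is false. The required bond dimension has a sharp threshold at $\ln\chi=KN^{2/3}\ln N$, with $K$ given in closed form, and the simulation fidelity tends to one at any positive entanglement per qubit. From two layers onwards, the circuit must cross a volume-law barrier. This holds for all bounded angles that achieve a constant approximation ratio. We also obtain a volume law for random regular graphs at every fixed depth.**

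## I. Introduction

QAOA [1] is one of the most widely studied variational quantum algorithms. Matrix Product States (MPS) [2] provide a way to measure the entanglement it uses, since their bond dimension $\chi$ limits the entanglement entropy to $\ln\chi$.

Dupont et al. [3] found that the fraction of the QAOA cost recovered by a truncated MPS collapses onto a curve $\mathcal F(\ln\chi/N)$. They suggested that such a law is universal and left its derivation open. In Ref. [4] they reported a volume-law entanglement barrier in optimised circuits on complete and 3-regular graphs. Nakhl, Quella and Usman [5] considered up to six layers, further graph classes and varying edge density. In their data the collapse persists on complete graphs, while deeper circuits on regular graphs depart from it and become resilient to truncation. They identified the theoretical basis of this behaviour as an open problem.

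Arapantonis, Titum and Quiroz [6] have since shown that the observed entanglement depends on the quality of the optimiser, and have fitted its dependence on edge density. Deep circuits have also been found to perform well at small bond dimension [7, 8]. These results are numerical, and the scaling relations of Refs. [3–6] rest on at most 22 qubits. We are not aware of a previous proof of the entanglement scaling of optimised QAOA on dense weighted graphs at any depth.

In this work, we give such a proof at every fixed depth $p$. The entanglement is of order $N^{2/3}\ln N$ at $p=1$ and reaches order $N$ at $p\ge2$. This proves the barrier of Ref. [4] for $p\ge 2$ and disproves it for $p=1$, where the scaling law has only a trivial limit. We also treat the regular and grid graphs of Ref. [5].

Several earlier ideas enter the proofs:

- The mean edge weight generates the one-axis twisting of Kitagawa and Ueda [9], which Santra et al. [10] connected to QAOA on unweighted complete graphs.
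- The separation of collective from non-collective entanglement is familiar from long-range spin dynamics [11].
- We use the one-layer cost formula [12], a variant of the post-selection inequality [13], and the product form of the reduced states of weighted graph states [14].

## II. Methods

This section defines the entanglement measures and the problem instances. Throughout, $N$ is even and logarithms are natural. "With high probability" means with probability tending to one over the graph as $N\to\infty$. The positive constants $c,C$ may change between occurrences and never depend on $N$.

### A. Matrix Product States

A cut $(A,B)$ of the qubits is *balanced* if $|A|=|B|$. Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of the reduced state $\rho_A$ of a vector $\psi$. The *retained weight* is

$$R_\chi(\psi)=\sum_{l\le\chi}\lambda_l=\max_\xi|\langle\xi|\psi\rangle|^2\le\sqrt{\chi\,\mathrm{Tr}\rho_A^2},\tag{1}$$

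where $\xi$ ranges over unit vectors of Schmidt rank at most $\chi$. For a unit vector, the entanglement entropy $S$ satisfies

$$(1-R_\chi)\ln\chi\le S\le\ln\chi+(1-R_\chi)N\ln2+\ln2.\tag{2}$$

The lower bound uses $\lambda_l\le1/l$. The upper bound follows by splitting the spectrum at $l=\chi$.

Truncating every bond of $\psi$ by successive singular value decompositions gives an MPS $\psi_\chi$ which, before normalisation, obeys [15]

$$\|\psi-\psi_\chi\|^2\le2\sum_{\rm bonds}(1-R_\chi).\tag{3}$$

As in Refs. [3, 5], a simulation truncates after each layer and normalises the output. Its *simulation fidelity* is the resulting cost divided by the exact cost.

### B. Quantum Approximate Optimisation Algorithm

Let $W=(w_{ij})$ be the symmetric weight matrix, with zero diagonal. Write $M_x=\sum_iX_i$, and similarly $M_y,M_z$. The circuit is

$$H=\sum_{i<j}w_{ij}Z_iZ_j,\qquad\psi_0=|+\rangle^{\otimes N},\qquad\psi_k=e^{-i\beta_kM_x}e^{-i\gamma_kH}\psi_{k-1}.$$

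Its cost is $\langle\psi_p|H|\psi_p\rangle$. As in Ref. [5], the approximation ratio is the cost divided by the ground-state energy of $H$. We allow all $\beta_k$ and all $|\gamma_k|\le\Gamma$, where $\Gamma\ge1$ is any fixed constant. *Optimal* angles are global minimisers of the cost for the given instance.

In the *dense ensemble* of fixed density $q\in(0,1]$, each edge is present independently with probability $q$ and has an independent uniform weight in $[0,1]$. The case $q=1$ gives the complete graphs of Refs. [3–6]. The mean, second moment and variance of $w_{ij}$ are

$$\mu=q/2,\qquad m_2=q/3,\qquad\sigma^2=q(4-3q)/12.$$

We separate the mean from the disorder by writing $W=\mu(\mathbf 1\mathbf 1^T-I)+V$, so that

$$H=\tfrac\mu2(M_z^2-N)+H_V,\qquad H_V=\tfrac12z^TVz.\tag{4}$$

Here and below, diagonal operators are identified with functions of $z\in\{\pm1\}^N$.

## III. Results and Discussion

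We state the results for each graph class in turn. Complete proofs are given in the appendices.

### A. Dense Graphs at One Layer

Define

$$S_*=\Big(\frac{16}{3}\Big)^{1/3}\frac{4-3q}{144\,q^{5/3}}\;N^{2/3}\ln N.\tag{5}$$

**Theorem 1.** *Fix $q\in(0,1]$ and $\delta\in(0,1)$, and let $p=1$. With high probability, every optimal circuit has*

$$|\gamma_1|=(1+o(1))\Big(\frac{16}3\Big)^{1/6}q^{-4/3}N^{-2/3},\qquad{\rm cost}=-\Big(\frac4{9q}+o(1)\Big)N,\tag{6}$$

*and the following hold.*

*(a) If $\ln\chi\ge(1+\delta)S_*$, truncation in any qubit ordering has norm error at most $e^{-cN^{2/3}}$ and simulation fidelity $1+O(e^{-cN^{2/3}})$.*

*(b) If $\ln\chi\le(1-\delta)S_*$, every normalised MPS of bond dimension $\chi$, in any ordering, has overlap $o(1)$ with $\psi_1$.*

*(c) The entropy across every balanced cut is $(1+o(1))S_*$.*

Since $S_*=o(N)$, the simulation fidelity tends to one at every fixed $\ln\chi/N>0$. The only possible limiting scaling function at one layer is therefore $\mathcal F\equiv1$, and a collapse onto any other curve is a finite-size effect.

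The exponent comes from the positive mean weight. For zero-mean couplings or graphs of large girth, the relevant angle is the inverse square root of the degree [16, 17]. Here that angle produces large fluctuations of $M_y$, which the mixer converts into the penalty $M_z^2$ in Equation (4). The optimum moves to the smaller spin-squeezing scale $N^{-2/3}$. The disorder then creates of order $N^{2/3}$ pairs of excitations across the cut, each contributing entropy $\frac13\ln N$.

The constant in Equation (5) decreases with $q$. At one layer and large $N$, denser graphs therefore require less entanglement.

### B. Dense Graphs at Two or More Layers

The optimal angles are not known for $p\ge2$. We avoid needing them by proving a barrier for every circuit that reaches the scale of the ground-state energy.

**Theorem 2.** *Fix $q$, $p$ and $a>0$. There are $c,\epsilon>0$ for which the following holds with high probability. For every choice of angles with cost at most $-aN^{3/2}$, there is a layer $k\le p$ such that, across every balanced cut,*

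$$R_\chi(\psi_k)\le1-\epsilon\quad\text{for all }\chi\le e^{cN},\qquad S\ge\epsilon cN/2.$$

The angles may depend on $N$ and on the instance. The proof follows the total spin, which starts at its maximum and must fall by a constant fraction to reach this cost. A layer with small $\gamma$ barely changes it. A layer with larger $\gamma$, acting on a state of nearly maximal spin, cannot lower it appreciably without creating extensive entanglement.

The next result shows that optimal circuits satisfy the hypothesis of Theorem 2.

**Theorem 3.** *For each $q$ there is $a>0$ such that, with high probability, the optimal cost is at most $-aN^{3/2}$ for every $p\ge2$.*

The construction uses the first layer to squeeze the fluctuations of $M_z$ from $N^{1/2}$ to $O(N^{1/4})$. The second layer can then use an angle of order $N^{-1/2}$.

Equation (4) and the bound $\|V\|=O(\sqrt N)$ give $H\ge-CN^{3/2}$. The optimal approximation ratio is therefore $\Theta(N^{-1/2})$ at one layer and bounded away from zero at two. A constant approximation ratio and volume-law entanglement first appear at the same depth.

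### C. Regular and Grid Graphs

For sparse graphs, light cones give a simpler argument that applies to the final state.

**Proposition 4.** *Fix $d\ge3$ and $p\ge1$. There is $c>0$ such that, with high probability over a uniformly random $d$-regular graph with unit weights, every optimal circuit has $R_\chi(\psi_p)\le3e^{-cN}$ for all balanced cuts and all $\chi\le e^{cN}$.*

The entropy was seen to decline beyond two or three layers in Ref. [5]. By Equation (2), no such decline can remove the volume law at fixed depth.

For a grid with $L$ columns ordered row by row, at most $2L+2$ edges cross any bond, with open or periodic boundaries. Each two-qubit gate at most doubles the Schmidt rank. The standard counting argument [18] therefore makes $\chi=2^{p(2L+2)}$ exact, and the required entanglement per qubit vanishes as the number of rows grows.

### D. Summary of comparison between graph classes

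Let $\chi_\epsilon$ be the smallest bond dimension at which each of $\psi_1,\dots,\psi_p$ has squared overlap at least $1-\epsilon$ with a normalised MPS. The qubit ordering may be chosen afresh at every layer. TABLE I combines our results with the bound $\chi_\epsilon\le2^{N/2}$.

| Graph | Fixed depth | $\ln\chi_\epsilon$ | Fixed error |
|---|---|---|---|
| Complete or dense | $p=1$ | $(1+o(1))S_*$ | any $\epsilon\in(0,1)$ |
| Complete or dense | $p\ge2$ | $\Theta(N)$ | $\epsilon<\epsilon_0(p,q)$ |
| Random $d$-regular | $p\ge1$ | $\Theta(N)$ | any $\epsilon\in(0,1)$ |
| Grid with $L$ columns | $p\ge1$ | $O(pL)$ | exact |

TABLE I. The bond dimension required by optimised QAOA as $N\to\infty$.

The lower bounds concern approximation of the state. The cost alone cannot bound $\chi$ from below, because a product state attains the ground-state energy.

## IV. Conclusion

We have determined how the entanglement of optimised QAOA grows on dense weighted graphs at every fixed depth. One layer has a sharp sub-extensive threshold, while two or more layers require a volume law. On random regular graphs the volume law holds at every fixed depth.

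The results are asymptotic and do not conflict with the data at $N\le22$. The volume-law constants depend on $p$, so they leave room for deep circuits with little entanglement per qubit [7, 8]. It remains open whether the simulation fidelity converges to a non-trivial scaling function in the volume-law cases. We have not addressed the quantum neural networks also studied in Ref. [5].

## Appendix A: Probabilistic estimates

Let $z^{(j)}$ denote $z$ with coordinate $j$ flipped. Suppose a real function satisfies $\sum_j|F(z)-F(z^{(j)})|^2\le v$ for all $z$. Then, under any product measure [19, Theorem 6.7],

$$\Pr(|F-\mathbb EF|>s)\le2e^{-s^2/(2v)}.\tag{A1}$$

For uniform signs $y$ and a real matrix $T$ with $\|T\|^2<1/2$,

$$\mathbb E\,e^{|Ty|^2}\le\det(I-2TT^T)^{-1/2}.\tag{A2}$$

To see this, write $e^{|Ty|^2}=\mathbb E_g e^{\sqrt2\,g\cdot Ty}$ with $g$ standard Gaussian, and use $\cosh s\le e^{s^2/2}$.

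**Lemma 5.** *Put $\omega=\sqrt{\ln N/N}$. The dense ensemble has the following properties with high probability.*

*(G1) $\|V\|\le C\sqrt N$, $|\mathbf 1^TV\mathbf 1|\le N\ln N$ and $\sum_{ij}V_{ij}^2=(1+o(1))\sigma^2N^2$.*

*(G2) For all $i\ne j$, $(W^2)_{ii}=Nm_2(1+O(\omega))$ and $(W^2)_{ij}=N\mu^2(1+O(\omega))$.*

*(G3) For every cut, $\sum_{i\in A,j\in B}V_{ij}^2=\sigma^2|A||B|+O(N^{3/2})$.*

*(G4) For all $i\ne j$ and $|t|\le2\Gamma$, each of the three sequences $v_k=w_{ik}$ and $v_k=w_{ik}\pm w_{jk}$ satisfies $\sum_{k\ne i,j}\sin^2(tv_k)\ge cN\min(t^2,1)$.*

*(G5) Given fixed $g,\alpha>0$, there is $c_1>0$ such that*

$$\sum_{j\in B}\sin^2\Big(\gamma\sum_{i\in A}u_iw_{ij}\Big)\ge c_1N$$

*for all balanced cuts, all $u\in\{0,\pm2\}^A$ with at least $\alpha N$ non-zero entries, and all $g/\sqrt N\le|\gamma|\le\Gamma$.*

*Proof.* The norm bound holds for symmetric matrices with independent, bounded, centred entries [20, Corollary 4.4.8]. The rest of (G1)–(G3) follows from Hoeffding's inequality and union bounds.

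The characteristic function of a weight obeys

$$|\varphi(s)|\le1-q+q\left|\frac{\sin(s/2)}{s/2}\right|\le e^{-c\min(s^2,1)}.$$

Thus $\mathbb E\sin^2(tv_k)\ge(1-|\varphi(2t)|)/2\ge c$ for $|t|\ge1$. Hoeffding's inequality on a net of spacing $1/N$ proves (G4) in that range. For $|t|\le1$, use $\sin^2(tv)\ge ct^2\sin^2v$, valid for $|v|\le2$.

For (G5), expand

$$e^{-\lambda\sin^2\theta}=e^{-\lambda/2}e^{(\lambda/2)\cos2\theta}=\sum_{l\in\mathbb Z}a_le^{2il\theta}.$$

Here $0\le a_l\le a_0$, $\sum_l a_l=1$, and $a_0\to0$ as $\lambda\to\infty$. For fixed $A,u,\gamma$, the variables $\theta_j=\gamma\sum_iu_iw_{ij}$ with $j\in B$ are independent, and $|\mathbb Ee^{2il\theta_j}|\le|\varphi(4l\gamma)|^{\alpha N}$. For a large constant $\lambda$ and large $N$, it follows that

$$\mathbb Ee^{-\lambda\sin^2\theta_j}\le a_0\sum_le^{-c\alpha g^2l^2}+e^{-c\alpha N}\le e^{-6}.$$

Markov's inequality gives $\Pr(\sum_j\sin^2\theta_j\le N/\lambda)\le e^{-2N}$. Take a union bound over the at most $2^N3^{N/2}<e^{1.3N}$ pairs $(A,u)$ and a net of $\gamma$ with spacing $N^{-2}$. The sum changes by at most one between net points, so $c_1=1/(2\lambda)$ suffices. ∎

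We assume these properties throughout Appendices B–E.

## Appendix B: The optimal one-layer angles

We prove Equation (6). The mixer sends $Z_i$ to $Z_i\cos2\beta+Y_i\sin2\beta$ in the Heisenberg picture. With $t=2\gamma$ and $\theta=tWz$,

$$e^{i\gamma H}Y_ie^{-i\gamma H}=Y_i\cos\theta_i+X_i\sin\theta_i=f_iX_i,\qquad f_i=\sin\theta_i-iz_i\cos\theta_i.\tag{B1}$$

These rules give the known cost formula $\mathcal A\sin4\beta+\mathcal B\sin^22\beta$ [12], where

$$\mathcal A=\frac12\sum_{i\ne j}w_{ij}\sin(tw_{ij})\prod_{k\ne i,j}\cos(tw_{ik}),\qquad\mathcal B=\frac14\sum_{i\ne j}w_{ij}(\Pi^-_{ij}-\Pi^+_{ij}),$$

and $\Pi_{ij}^\pm=\prod_{k\ne i,j}\cos[t(w_{ik}\pm w_{jk})]$. The minimum over $\beta$ is $-\Delta$, with

$$\Delta=\sqrt{\mathcal A^2+\mathcal B^2/4}-\mathcal B/2.$$

This is even in $t$ and vanishes at $t=0$, so we take $t>0$.

Suppose first that $Nt^2>C_0\ln N$, for a large constant $C_0$. By (G4) and $|\cos s|\le e^{-(\sin^2s)/2}$, every product above has modulus at most $N^{-2}$. Hence $\Delta=O(1)$ in this range.

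In the remaining range, set $x=N\mu^2t^2$. By (G2),

$$\tfrac12\ln(\Pi_{ij}^-\Pi_{ij}^+)=-Nm_2t^2+O(x\omega),$$

$$\tfrac12\ln(\Pi_{ij}^-/\Pi_{ij}^+)=\sum_k\operatorname{artanh}\big(\tan(tw_{ik})\tan(tw_{jk})\big)=t^2(W^2)_{ij}(1+O(t^2)).$$

The function $\ln(\sinh x/x)$ is 1-Lipschitz, and $t^2=O(x\omega)$. Summing the non-negative terms of $\mathcal A$ and $\mathcal B$ therefore gives

$$\mathcal A=\frac t2\,\mathrm{Tr}W^2\;e^{-Nm_2t^2/2+O(x\omega)},\qquad\mathcal B=\frac{t^2}2\,\mathrm{Tr}W^3\;\frac{\sinh x}{x}\,e^{-Nm_2t^2+O(x\omega)}.$$

By (G1) and (G2), $\mathrm{Tr}W^2\sim m_2N^2$ and $\mathrm{Tr}W^3\sim\mu^3N^3$. The quantity

$$\Delta_0=\frac{(\mathrm{Tr}W^2)^2}{2\,\mathrm{Tr}W^3}\sim\frac{4N}{9q}$$

does not depend on $t$. With $r=\mathcal A^2/\mathcal B^2$, we have $\Delta=2\mathcal A^2/[\mathcal B(1+\sqrt{1+4r})]$, and so

$$\ln\frac{\Delta_0}\Delta=\ln\frac{\sinh x}x+\ln\frac{1+\sqrt{1+4r}}2+O(x\omega).\tag{B2}$$

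Whenever $x\to0$, we also have $r=(1+o(1))\kappa/(Nx)$, where $\kappa=m_2^2/\mu^4=16/(9q^2)$.

At $x=N^{-1/3}$, Equation (B2) is $O(N^{-2/3})$. An optimum thus has $\Delta\ge(1-o(1))\Delta_0$, which excludes the first range, and makes (B2) at most $CN^{-2/3}$. The first term of (B2) is at least $c\min(x,x^2)$ and the second is non-negative. This forces $x=O(N^{-1/3})$, and then $r=O(N^{-2/3})$. In that regime,

$$\ln\frac{\Delta_0}\Delta=\frac{x^2}6+\frac\kappa{Nx}+o(N^{-2/3}).$$

Every optimum therefore has $x\sim(3\kappa/N)^{1/3}$ and $\Delta\sim\Delta_0$. Substituting into $\gamma^2=x/(Nq^2)$ proves Equation (6).

## Appendix C: The one-layer Schmidt spectrum

We now prove parts (a)–(c) of Theorem 1. Fix an optimal $\gamma$ and a cut. Let $V_{AB}$ be the corresponding block of $V$, and put

$$G=\gamma V_{AB},\qquad\nu=N\gamma^2=\Theta(N^{-1/3}),\qquad k_*=\gamma^2\sigma^2N^2/4=\Theta(N^{2/3}).$$

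Equation (6) gives $S_*\sim k_*\ln(1/\nu)$. By (G1) and (G3), $\|G\|^2=O(\nu)$ and $\|G\|_F^2\le(1+o(1))k_*$, with asymptotic equality for balanced cuts. All estimates below are uniform in the cut.

Up to unitaries acting within $A$ or $B$, we have $\psi_1=U_0\Psi$, where $U_0=e^{-i\gamma\mu M_z^AM_z^B}$ and

$$\Psi=2^{-|B|/2}\sum_{y\in\{\pm1\}^B}|\theta\rangle|y\rangle,\qquad|\theta\rangle=\bigotimes_{i\in A}(\cos\theta_i|+\rangle-i\sin\theta_i|-\rangle),\qquad\theta=Gy.$$

Expanding in the eigenspaces of $M_z^A$ shows that $U_0$ and $U_0^\dagger$ multiply Schmidt rank by at most $N+1$. Let $\hat n$ count the qubits of $A$ in the state $|-\rangle$. Given $y$, it is a sum of independent Bernoulli variables with means $\sin^2\theta_i$.

**Upper bound.** Put $b=\delta/2$ and $k_1=(1+b)k_*$. By Equation (A2),

$$\langle(1+b)^{\hat n}\rangle_\Psi\le\mathbb E_ye^{b|Gy|^2}\le e^{(b+o(1))k_*}.$$

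Since $(1+b)\ln(1+b)>b$, the weight on $\hat n>k_1$ is at most $e^{-cN^{2/3}}$. The subspace $\hat n\le k_1$ has dimension at most $(eN/k_1)^{k_1}=e^{(1+b+o(1))S_*}$.

Consequently $1-R_\chi(\psi_1)\le e^{-cN^{2/3}}$ across every cut when $\ln\chi\ge(1+\delta)S_*$. Equation (3) bounds the norm error. The bound on the simulation fidelity follows because $\|H\|\le N^2$ and the exact cost has magnitude $\Theta(N)$. This proves (a).

**Lower bound.** Take a balanced cut, and put $k_0=(1-b)k_*$ and

$$\mathcal Y=\{y:\max_i|\theta_i|\le\sqrt\nu\ln N\}.$$

Hoeffding's inequality gives $\Pr(y\notin\mathcal Y)\le2Ne^{-(\ln N)^2/2}$. The variable $|\theta|^2$ has mean $(1+o(1))k_*$ and variance at most $2\|G\|^2\|G\|_F^2=o(k_*)$. Given $y\in\mathcal Y$, the mean of $\hat n$ is $(1-o(1))|\theta|^2$, and its variance is at most its mean.

Let $\Phi$ be the projection of $\Psi$ onto $y\in\mathcal Y$ and $\hat n\ge k_0$. Two applications of Chebyshev's inequality give $\|\Psi-\Phi\|=o(1)$.

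Set $\zeta=\nu^{-1/2}$ and $\varrho=\mathbb E_y[1_{\mathcal Y}|\theta\rangle\langle\theta|]$. The reduced state $\rho_\Phi$ is the compression of $\varrho$ to $\hat n\ge k_0$. On this subspace $\zeta^{-\hat n/2}\le\zeta^{-k_0/2}$, so

$$\mathrm{Tr}\rho_\Phi^2\le\zeta^{-2k_0}\big\|\zeta^{\hat n/2}\varrho\,\zeta^{\hat n/2}\big\|_F^2=\nu^{k_0}\,\mathbb E_{y,y'}\Big[1_{y,y'\in\mathcal Y}\prod_i(\cos\theta_i\cos\theta_i'+\zeta\sin\theta_i\sin\theta_i')^2\Big].$$

On $\mathcal Y$ we have $\zeta|\tan\theta_i\tan\theta_i'|<1$. The product is therefore at most

$$\exp\Big(2\zeta\sum_i\tan\theta_i\tan\theta_i'\Big)=\exp\big(2\zeta\,\theta\cdot\theta'+O(\zeta N\nu^2\ln^4N)\big),$$

where the error term is $o(k_*)$. Drop the indicator and average over $y'$. Since $\zeta^2\|G\|^4=O(\nu)$, Equation (A2) applies and gives

$$\mathbb E\,e^{2\zeta\theta\cdot\theta'}\le\mathbb E_ye^{2\zeta^2|G^TGy|^2}\le\exp\big(O(\zeta^2\|G\|^2\|G\|_F^2)\big)=e^{O(k_*)}.$$

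Hence $\mathrm{Tr}\rho_\Phi^2\le e^{-(1-b-o(1))S_*}$. If $\ln\chi\le(1-\delta)S_*$, Equation (1) yields

$$\sqrt{R_\chi(\psi_1)}\le\|\Psi-\Phi\|+\big[(N+1)\chi\,\mathrm{Tr}\rho_\Phi^2\big]^{1/4}=o(1).$$

The middle bond of any MPS is a balanced cut, so this proves (b). Inserting both bounds on $R_\chi$ into Equation (2), with $\delta$ arbitrarily small, proves (c). ∎

## Appendix D: The entanglement barrier

Define the total-spin deficit

$$D=\frac{N(N+2)-M_x^2-M_y^2-M_z^2}{N^2}.$$

On a multiplet of spin $N/2-k$ it equals $4k(N-k+1)/N^2$, which lies in $[2k/N,2]$. For $0<\delta<1/2$, let $P_\delta$ project onto the multiplets with $k\le\delta N$. Then

$$\|(1-P_\delta)\psi\|^2\le\langle D\rangle_\psi/(2\delta).\tag{D1}$$

For a unit vector $\mathbf n$, let $\rho_{\mathbf n}=(1-\delta)|\mathbf n\rangle\langle\mathbf n|+\delta|{-\mathbf n}\rangle\langle-\mathbf n|$. With $h$ the binary entropy and $d\mathbf n$ the uniform probability measure on the sphere,

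$$P_\delta\le(N+1)e^{Nh(\delta)}\int d\mathbf n\;\rho_{\mathbf n}^{\otimes N}.\tag{D2}$$

Indeed, $\rho_{\mathbf n}^{\otimes N}$ is a function of $\mathbf n\cdot\mathbf M$ and so preserves each multiplet. Its average is a scalar there by Schur's lemma. For $k\le\delta N$, its trace on the multiplet is at least $(1-\delta)^{N-k}\delta^k\ge e^{-Nh(\delta)}$, and the multiplet has dimension at most $N+1$.

**Lemma 6.** *For each $a>0$ there is $\tau\in(0,1)$ such that, for large $N$, every state with $\langle D\rangle\le\tau$ has $\langle H\rangle>-aN^{3/2}$.*

*Proof.* Let $\Pi$ project onto $H_V\le-aN^{3/2}/2$. In the state $\rho_{\mathbf n}^{\otimes N}$ the $z_i$ are independent and identically distributed, so (G1) gives $|\mathbb EH_V|\le N\ln N$. Equation (A1) applies with $v=4N\|V\|^2$. It gives $\mathrm{Tr}(\Pi\rho_{\mathbf n}^{\otimes N})\le2e^{-ca^2N}$, uniformly in $\mathbf n$ and $\delta$.

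Choose $\delta$ with $h(\delta)<ca^2$. Equation (D2) gives $\|\Pi P_\delta\|^2\le\mathrm{Tr}(\Pi P_\delta)=o(1)$. By (D1), $\|\Pi\psi\|\le o(1)+\sqrt{\tau/(2\delta)}$. Equation (4) now gives

$$\langle H\rangle\ge-\mu N/2-aN^{3/2}/2-CN^{3/2}\|\Pi\psi\|^2,$$

which proves the claim for small $\tau$. ∎

**Lemma 7.** *For each $\tau\in(0,1)$ there are $\tau'\in(0,\tau/2]$ and $c,\epsilon>0$ with the following property for large $N$. Let $\langle D\rangle_\psi\le\tau'$ and $U=e^{-i\gamma H}$, with $|\gamma|\le\Gamma$. If $R_\chi(U\psi)>1-\epsilon$ for some balanced cut and some $\chi\le e^{cN}$, then $\langle D\rangle_{U\psi}\le\tau$.*

*Proof.* We first treat small angles. We have $[H_V,M_x]=2i\sum_iY_i(Vz)_i$. For a unit vector $\phi$, the Cauchy–Schwarz inequality gives $\sum_i\|(Vz)_i\phi\|\le N\|V\|$. Thus $\|[H_V,M_x]\|\le2N\|V\|$, and likewise for $M_y$. Since $M_z$ commutes with $D$ and $H_V$, it follows that $\|[H,D]\|\le8\|V\|$. For a small constant $g=g(\tau)$, any $|\gamma|\le g/\sqrt N$ therefore changes $\langle D\rangle$ by at most $\tau/2$, as required.

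Now let $|\gamma|\ge g/\sqrt N$. Put $\eta=\tau/8$, and let $Q$ project onto $|M_z|\le(1-\eta)N$. This projector commutes with $U$ and $D$. On its complement $D\le2\eta+2/N$, so

$$\langle D\rangle_{U\psi}\le\tau/4+2/N+2\|Q\psi\|^2.\tag{D3}$$

We claim that there is $c_2>0$, independent of $\delta\le\eta/8$ and of $\mathbf n$, such that every unit vector $\xi$ of Schmidt rank at most $\chi$ obeys

$$\langle\xi|QU\rho_{\mathbf n}^{\otimes N}U^\dagger Q|\xi\rangle\le2\sqrt{(N+1)\chi}\;e^{-c_2N}.\tag{D4}$$

Write $v=1-n_z^2$. If $v<\eta/4$, then $|\mathrm{Tr}(Z\rho_{\mathbf n})|\ge1-\eta/2$. The left side of (D4) is then at most $\mathrm{Tr}(Q\rho_{\mathbf n}^{\otimes N})\le e^{-\eta^2N/8}$, by Hoeffding's inequality.

If $v\ge\eta/4$, write $\rho_{\mathbf n}^{\otimes N}$ as a mixture of product states $\phi=\bigotimes_i|{\pm\mathbf n}\rangle$. Tracing out $B$ in the computational basis gives the purity of $U\phi$:

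$$\mathrm{Tr}\rho_A^2=\mathbb E_{x,x'}\prod_{j\in B}\Big[1-v\sin^2\Big(\gamma\sum_{i\in A}(x_i-x_i')w_{ij}\Big)\Big].$$

Here $x,x'$ are independent computational-basis samples of $\phi$ on $A$. They differ independently at each site with probability $v/2\ge\eta/8$. By the Chernoff bound, they differ at fewer than $\eta N/32$ sites with probability at most $e^{-\eta N/128}$. Property (G5) with $\alpha=\eta/32$ then gives

$$\mathrm{Tr}\rho_A^2\le e^{-\eta N/128}+e^{-\eta c_1N/4}.$$

The vector $Q\xi$ has norm at most one. Expanding in the eigenspaces of $M_z^A$ shows that its Schmidt rank is at most $(N+1)\chi$. Equation (1) now proves (D4).

Choose $c=c_2$, and choose $\delta\le\eta/8$ with $h(\delta)\le c_2/4$. Equations (D2) and (D4) give $\|P_\delta U^\dagger Q\xi\|=o(1)$. By hypothesis, $\xi$ can be chosen with $\|U\psi-\xi\|\le\sqrt{2\epsilon}$. Using (D1),

$$\|Q\psi\|^2=\langle U\psi|QU\psi\rangle\le\sqrt{2\epsilon}+|\langle\xi|QUP_\delta\psi\rangle|+\sqrt{\tau'/(2\delta)}.$$

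The middle term is $o(1)$. For small $\epsilon$ and $\tau'$ the right side is at most $\tau/4$, and Equation (D3) completes the proof. ∎

*Proof of Theorem 2.* Take $\tau_p$ from Lemma 6. For $k=p,\dots,1$, apply Lemma 7 with $\tau=\tau_k$ and set $\tau_{k-1}=\tau'$. Let $c$ and $\epsilon$ be the smallest of the constants obtained.

Suppose every $\psi_k$ has $R_\chi>1-\epsilon$ for some balanced cut and some $\chi\le e^{cN}$. Initially $\langle D\rangle=0$, and mixers change neither $\langle D\rangle$ nor any Schmidt spectrum. Induction gives $\langle D\rangle_{\psi_k}\le\tau_k$ for all $k$. Lemma 6 then contradicts the assumed cost. The entropy bound follows from Equation (2) with $\chi=\lfloor e^{cN}\rfloor$. ∎

## Appendix E: A two-layer circuit

It suffices to prove Theorem 3 for $p=2$, since further angles can be set to zero. Choose

$$2\gamma_1=N^{-3/4},\qquad\tan2\beta_1=s_1=-N^{-1/4}/\mu,\qquad2\gamma_2=N^{-1/2}.$$

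**The first layer.** Let $\mathbb E_0$ and $\|\cdot\|_2$ refer to uniform $z$, and put $\theta=N^{-3/4}Wz$. Equation (B1) gives

$$\|M_z\psi_1\|\le\Big\|\sum_iz_i+s_1\sum_i(\sin\theta_i-iz_i\cos\theta_i)\Big\|_2.$$

Every fixed moment norm of $\theta_i$ is $O(N^{-1/4})$, by Khintchine's inequality. We split the right side into three parts:

- The linear part $\sum_i(z_i+s_1\theta_i)=(\mathbf 1-W\mathbf 1/(\mu N))\cdot z$ has norm $O(1)$ by (G1).
- The remainder from the sine has norm $|s_1|\,O(N\cdot N^{-3/4})=O(1)$.
- The cosine part has norm $|s_1|\,O(\sqrt N+N\cdot N^{-1/2})=O(N^{1/4})$.

In addition, $\|(X_i-1)\psi_1\|^2=2\,\mathbb E_0(1-\cos\theta_i)\le N^{-1/2}$. Therefore

$$\|M_z\psi_1\|^2=O(\sqrt N),\qquad\sum_i\|(X_i-1)\psi_1\|^2\le\sqrt N.\tag{E1}$$

Let $P(z)=|\psi_1(z)|^2$. The logarithmic Sobolev inequality on the cube [19, Theorem 5.1] states that

$$D_{\rm KL}(P\|{\rm uniform})\le\tfrac12\sum_{i,z}\Big(\sqrt{P(z)}-\sqrt{P(z^{(i)})}\Big)^2.$$

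By (E1), this is at most $\sqrt N/2$.

Suppose $\sum_j|F(z)-F(z^{(j)})|^2=O(N)$ uniformly in $z$. Applying (A1) to the real and imaginary parts of $F$ gives $\mathbb E_0\exp(c|F-\mathbb E_0F|^2/N)\le2$. The entropy inequality $\mathbb E_Pf\le D_{\rm KL}+\ln\mathbb E_0e^f$ then yields

$$\mathbb E_P|F-\mathbb E_0F|^2=O(N^{3/2}).\tag{E2}$$

Put $\vartheta=Vz/\sqrt N$, so that $|\vartheta|=O(\sqrt N)$ for every $z$. We apply (E2) to

$$F_1=H_V/\sqrt N,\qquad F_2=\sum_i\vartheta_i\sin\vartheta_i,\qquad F_3=\sum_i(\sin\vartheta_i-iz_i\cos\vartheta_i).$$

Flipping $z_j$ changes $F_1$ by $-2z_j\vartheta_j$. By Taylor's theorem, it changes $F_2$ or $F_3$ by $-2z_j(Vu)_j/\sqrt N+O(1)$, where $u_i$ is the derivative of the $i$th summand with respect to $\vartheta_i$. The remainder is $O(1)$ because it is bounded by $2+CN^{-1}\sum_i(1+|\vartheta_i|)$. In both cases $|u|=O(\sqrt N)$, so (G1) verifies the hypothesis of (E2).

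The uniform means of $F_1$ and $F_3$ vanish, the latter because $F_3$ is odd. With $v_i=\mathbb E_0\vartheta_i^2\le1$, the bounds $s\sin s\ge s^2-s^4/6$ and $\mathbb E_0\vartheta_i^4\le3v_i^2$ give

$$\mathbb E_0F_2\ge\tfrac12\sum_iv_i=(\sigma^2/2+o(1))N.$$

**The second layer.** Now let $\theta=Wz/\sqrt N$, with $f_i$ as in (B1), and put $\xi=e^{-i\gamma_2H}\psi_1$. Since $\theta-\vartheta=\mu(M_z\mathbf 1-z)/\sqrt N$, Equation (E1) gives

$$\mathbb E_P|\theta-\vartheta|^2=O(\sqrt N),\qquad\mathbb E_P|\theta|^2=O(N).\tag{E3}$$

For $\tan2\beta_2=-s$, the cost is $(E_{zz}-sE_{yz}+s^2E_{yy})/(1+s^2)$, where

$$E_{zz}=\langle H\rangle_\xi,\qquad E_{yz}=\sum_{i\ne j}w_{ij}\langle Y_iZ_j\rangle_\xi,\qquad E_{yy}=\sum_{i<j}w_{ij}\langle Y_iY_j\rangle_\xi.$$

First, $E_{zz}=\mathbb E_PH=O(N^{5/4})$, by Equations (4), (E1) and (E2) for $F_1$.

Second, $E_{yz}=\sqrt N\,\mathrm{Re}\sum_i\langle\theta_if_iX_i\rangle_{\psi_1}$. Replacing each $X_i$ by one changes the sum by $O(N^{3/4})$, by (E1), (E3) and Cauchy–Schwarz. Its real part becomes $\mathbb E_P\sum_i\theta_i\sin\theta_i$. Replacing $\theta$ by $\vartheta$ changes this by at most $2\,\mathbb E_P[|\theta-\vartheta|(|\theta|+|\vartheta|)]=O(N^{3/4})$. Equation (E2) for $F_2$ now gives

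$$E_{yz}\ge(\sigma^2/2-o(1))N^{3/2}.$$

Third, $f_i$ has modulus one and is 1-Lipschitz in $\theta_i$. Hence (E1)–(E3) give

$$\|M_y\xi\|=\Big\|\sum_if_iX_i\psi_1\Big\|\le\sum_i\|(X_i-1)\psi_1\|+\sqrt{N\,\mathbb E_P|\theta-\vartheta|^2}+\sqrt{\mathbb E_P|F_3|^2}=O(N^{3/4}).$$

Thus $E_{yy}\le\frac\mu2\|M_y\xi\|^2+\frac12N\|V\|\le CN^{3/2}$.

The cost is therefore at most $(o(1)-s\sigma^2/2+Cs^2)N^{3/2}/(1+s^2)$. Taking $s=\sigma^2/(4C)$ proves Theorem 3. ∎

## Appendix F: Random regular graphs

With high probability, every balanced cut contains $\Omega(N)$ edges, and all but $o(N)$ edges have a tree as their radius-$p$ neighbourhood [21]. On these latter edges $\langle Z_iZ_j\rangle$ has a common value $-r$, so the cost per edge is $-r+o(1)$ uniformly in the angles.

At one layer the value on a tree is $\sin4\beta\,\sin t\cos^{d-1}t$, whose minimum is at most $-1/\sqrt{ed}$. Optimal depth-$p$ angles do at least as well, so $r\ge1/(2\sqrt d)$ for large $N$.

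Given a balanced cut, greedily choose $n=\Omega(N)$ crossing edges with tree neighbourhoods and mutual distances greater than $2p$. Their backward light cones are disjoint. In $\psi_p$, the corresponding products $z_iz_j$ are therefore independent with mean $-r$. In $\rho_A\otimes\rho_B$ they are independent with mean zero, because spin-flip symmetry gives $\langle Z_i\rangle=0$.

Let $T$ project onto the event that their average is at most $-r/2$. For some $c>0$, Hoeffding's inequality bounds both $\|(1-T)\psi_p\|^2$ and $\mathrm{Tr}[T(\rho_A\otimes\rho_B)]$ by $e^{-r^2n/8}\le e^{-8cN}$.

Let $\psi'$ be the part of the Schmidt decomposition with $\lambda_l\ge e^{-2cN}$. It has at most $e^{2cN}$ terms, so

$$\langle\psi'|(\rho_A\otimes\rho_B)^{-1}|\psi'\rangle=\sum_{\lambda_l\ge e^{-2cN}}\lambda_l^{-1}\le e^{4cN},$$

with the inverse taken on the support. Hence $|\psi'\rangle\langle\psi'|\le e^{4cN}\rho_A\otimes\rho_B$, and

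$$\|\psi'\|^2=\langle\psi_p|\psi'\rangle\le\|(1-T)\psi_p\|+\|T\psi'\|\le2e^{-2cN}.$$

Finally, $R_\chi\le\|\psi'\|^2+\chi e^{-2cN}\le3e^{-cN}$ for $\chi\le e^{cN}$. This proves Proposition 4. ∎
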